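\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand*{\acal}{\mathcal A}
\newcommand*{\dcal}{\mathcal D}
\newcommand*{\ee}{\mathcal E}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\kk}{\mathcal K}
\newcommand*{\vv}{\mathcal V}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\fbb}{\mathbb F}
\newcommand*{\nbb}{\mathbb N}
\newcommand*{\tbb}{\mathbb T}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\E}{\mathrm e}
\newcommand*{\I}{\mathrm i}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\ogr}[1]{\boldsymbol B(#1)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\title{The model problem for $m$-isometric operators}
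\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agler and Stankus proved that every $2$-isometry extends to a
Brownian unitary. We determine how much of this theorem survives
for $m$-isometries with $m\Ge 3$. We construct a $3$-isometry all
of whose $m$-isometric extensions, for every $m$ and even up to
similarity, generate non-exact $C^*$-algebras. In particular,
$3$-isometries have no type~I model in the sense of Agler. On the
other hand, we prove a von Neumann inequality for $3$-isometries
which is sharp up to a constant, and we deduce that every
$3$-isometry dilates to the tensor product of a unitary operator
and an explicit essentially unitary $3$-isometry. For $m\Ge 4$, an
$m$-isometry always has a dilation of this kind among
$(m+1)$-isometries, but in general it has none among
$m$-isometries.
\end{abstract}
\maketitle

\section{Introduction and notation}\label{Sec1}
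Let $m$ be a positive integer. A bounded linear operator $T$ on a
complex Hilbert space $\hh$ is called an {\em $m$-isometry} if
\begin{align*}
\sum_{k=0}^m(-1)^k\binom mk T^{*k}T^k=0.
\end{align*}
These operators were introduced by Agler \cite{Ag90}, and their
theory was developed by Agler and Stankus \cite{AS}. We use the
following description throughout (see \cite[Part~I, p.~389]{AS} or
\cite[Section~2]{JJS20}).
\begin{align}\label{poly}
\begin{minipage}{68ex}
{\em $T$ is an $m$-isometry exactly when $T^{*n}T^n$ depends
polynomially on $n$, with degree less than $m$.}
\end{minipage}
\end{align}
An operator $B$ on $\kk$ is an {\em extension} of $T$ if $VT=BV$
for some isometry $V\colon\hh\to\kk$. It is a {\em dilation} of
$T$ if $T^n=V^*B^nV$ for some isometry $V$ and all $n\Ge0$.

Every isometry extends to a unitary operator. The central result
of \cite{AS} is that every $2$-isometry extends to a Brownian
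unitary (see \cite[Theorem~5.80]{AS}). Apart from a unitary
summand, a Brownian unitary is an operator $U\otimes M_{1,c}$,
where $U$ is unitary and $M_{1,c}$ is the first member of the
following family. For $l\in\nbb$ and $c>0$, put
$w_l(u)=u^l-(u-1)^l$ and define $M_{l,c}$ on $\ell^2(\zbb_+)$ by
\begin{align}\label{Mlc}
M_{l,c}e_0=e_0+ce_1,\qquad
M_{l,c}e_u=\sqrt{\frac{w_l(u+1)}{w_l(u)}}\,e_{u+1},\quad u\Ge1.
\end{align}
This is an $(l+1)$-isometry and a compact perturbation of the
unilateral shift. We will also need the $3$-isometry $J_c$ on
$\cbb^2$ given by $J_ce_0=e_0+ce_1$ and $J_ce_1=e_1$.

For $m\Ge3$ no counterpart of the Agler--Stankus theorem has been
found. Cyclic $m$-isometries have functional models, whose
parameters are distributions subject to an implicit positivity
condition (see \cite[Part~I]{AS} and \cite{Ry19}). Explicit models
are known for subclasses. Jab{\l}o\'nski, Jung and Stochel
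\cite{JJS20} showed that algebraic $m$-isometries are finite
orthogonal sums of translates of nilpotent operators. McCullough
and Russo \cite{MR16} characterized the $3$-isometries that extend
to some $U\otimes J_c$. Brownian type extensions and Dirichlet
type models were obtained under additional operator inequalities
in \cite{CS24,Su23} and \cite{GGR}, respectively. Badea, M\"uller
and Suciu \cite{BMS21} constructed dilations of all operators with
polynomially growing powers; applied to an $m$-isometry, their
general theorem raises the order. The lack of a suitable
replacement for Brownian unitaries, already for $m=3$, is pointed
out at the end of the introduction of \cite{JJS24}.

In this paper we ask whether such a replacement can exist. Since
every operator extends itself, one has to say which operators
count as models, and we impose a weak requirement. Call $B$
{\em tame} if the unital $C^*$-algebra $C^*(B)$ generated by $B$
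is exact. This is so whenever $B$ belongs to a nuclear
$C^*$-algebra, in particular to one of type~I. Normal operators,
Brownian unitaries, finite matrices over the $C^*$-algebra of an
isometry, and tensor products of normal operators with essentially
normal ones are all tame. Our first result says that the extension
theorem stops at $m=2$ (see Theorem~\ref{noext}).
\begin{align}\label{res1}
\begin{minipage}{68ex}
{\em There is a $3$-isometry $T$ such that no operator similar to
$T$ has a tame $m$-isometric extension for any $m$.}
\end{minipage}
\end{align}
The second says that an explicit model for all $3$-isometries does
exist once extensions are replaced by dilations (see
Theorem~\ref{dil3}).
\begin{align}\label{res2}
\begin{minipage}{68ex}
{\em Every $3$-isometry dilates to a $3$-isometry
$U\otimes(J_c\oplus M_{2,c})$ with $U$ unitary.}
\end{minipage}
\end{align}
The third says that this in turn stops at $m=3$ (see
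Theorem~\ref{nodil}).
\begin{align}\label{res3}
\begin{minipage}{68ex}
{\em For each $m\Ge4$ there is an $m$-isometry $T$ such that no
operator similar to $T$ has a tame $m$-isometric dilation.}
\end{minipage}
\end{align}
The order in \eqref{res3} is optimal, because every $m$-isometry
dilates to an $(m+1)$-isometry $U\otimes M_{m,c}$ (see
Proposition~\ref{dilm}).

The idea behind \eqref{res1} and \eqref{res3} is that the orbits
of an $m$-isometry can store an unrelated unitary operator at each
scale of the exponent $n$. We detect this by a variant of
Wassermann's proof that the full $C^*$-algebra of a free group is
not exact (see \cite{Wa76}; see also \cite{Pi95}). This
obstruction is different from the failure of factorization in two
variables that rules out Jordan extensions of commuting pairs in
\cite{Ru17,EM26}. The statement \eqref{res2} rests on a von Neumann
inequality for $3$-isometries (see Theorem~\ref{vN}). Its main
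ingredient is a factorization of Fej\'er--Riesz type in which the
squared modulus is replaced by the local Dirichlet integral. As in
\cite{MR16}, the passage from inequalities to operators uses
Arveson's extension theorem.

The paper is arranged as follows. Section~\ref{Sec2} contains two
lemmas common to both counterexamples. Extensions are treated in
Section~\ref{Sec3}. The von Neumann inequality is proved in
Section~\ref{Sec4} and the dilation theorems in
Section~\ref{Sec5}; these two sections do not depend on the
preceding ones. Section~\ref{Sec6} deals with $m\Ge4$ and ends
with a summary covering all $m$.

It remains to fix notation. We write $\nbb$, $\zbb_+$ and $\tbb$
for the positive integers, the nonnegative integers and the unit
circle, and $\I$ for the imaginary unit. The space of bounded
operators from $\hh$ to $\kk$ is $\ogr{\hh,\kk}$, and
$\ogr{\hh}=\ogr{\hh,\hh}$. We put $|A|^2=A^*A$ and
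$\re A=\frac12(A+A^*)$. Tensor products of $C^*$-algebras are
minimal. A {\em matrix polynomial} is a polynomial $f=\sum a_nz^n$
with coefficients in $\Mat_\nu=\ogr{\cbb^\nu}$ for some
$\nu\in\nbb$, and $f(T)=\sum a_n\otimes T^n$. The supremum norm
over $\tbb$ is denoted by $\|\cdot\|_\infty$. A {\em quadratic
form} is the diagonal of a Hermitian sesquilinear form.

\section{Quadratic forms and exactness}\label{Sec2}
Our examples first appear as possibly unbounded $m$-isometries on
semi-inner product spaces (cf.\ \cite[Section~4]{JJS20}). The
following device makes them bounded.

\begin{lem}\label{constr}
Let $S$ be a linear operator on a vector space $\vv$, and let $R$
be a nonnegative quadratic form on $\vv$. Assume that for every
$v\in\vv$, $R(S^nv)$ is a polynomial in $n$ of degree less than
$m$. Fix $r>1$ and set
\begin{align*}
\|v\|^2=\sum_{q=0}^\infty r^{-2q}R(S^qv),\quad v\in\vv.
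\end{align*}
Then $S$ induces an $m$-isometry $T$ with $\|T\|\Le r$ on the
Hausdorff completion $\hh$ of $(\vv,\|\cdot\|)$.
\end{lem}
\begin{proof}
The series converges, and $\|Sv\|^2=r^2(\|v\|^2-R(v))\Le
r^2\|v\|^2$. The $m$th difference of the sequence
$\{\|S^nv\|^2\}_{n=0}^\infty$ vanishes term by term.
\end{proof}

Recall that a $C^*$-algebra $\acal$ is {\em exact} if for every
$C^*$-algebra $\mathcal B$ and every closed ideal $\mathcal J$ in
$\mathcal B$, the kernel of the map $\mathcal B\otimes\acal\to
(\mathcal B/\mathcal J)\otimes\acal$ equals $\mathcal
J\otimes\acal$. Nuclear $C^*$-algebras are exact. Exactness passes
to $C^*$-subalgebras, finite direct sums and matrix algebras (see
\cite{BO08}).

The following objects are fixed for the rest of the paper. Let
$\fbb$ be the free group with generators $g_1,g_2,\ldots$ Being
countable and residually finite, it has a decreasing sequence of
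normal subgroups $\varGamma_k$ of finite index with trivial
intersection. Let $\rho_k$ be the permutation representation of
$\fbb$ on $\ee_k=\ell^2(\fbb/\varGamma_k)$. Put
$\chi(\zeta)=\frac1\pi\arccos(\re\zeta)$ for $\zeta\in\tbb$. This
function carries the normalized arc length to Lebesgue measure on
$[0,1]$. Define
\begin{align*}
\ee=\bigoplus_{k=1}^\infty\ee_k,\qquad
H_j=\bigoplus_{k=1}^\infty\chi(\rho_k(g_j)),\qquad
\xi_k=\frac1{\sqrt{\dim\ee_k}}
\sum_{\gamma\in\fbb/\varGamma_k}\delta_\gamma\otimes\delta_\gamma
\in\ee\otimes\ee.
\end{align*}
Then $0\Le H_j\Le I$. The matrices $\chi(\rho_k(g_j))$ are real and
symmetric, so
\begin{align}\label{flip}
(\phi(H_j)\otimes I)\xi_k=(I\otimes\phi(H_j))\xi_k,\quad
\phi\in C[0,1].
\end{align}
For $W\in\ogr{\ee,\kk}$ we set $\|W\|_{(k)}=\|(I\otimes
W)\xi_k\|$. Thus $\|W\|_{(k)}^2$ is the arithmetic mean of
$\|We\|^2$ over an orthonormal basis of $\ee_k$.

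The next lemma says that, on average over $j$, an exact algebra
cannot distinguish $H_j$ from a uniformly distributed scalar. Its
proof combines the argument of \cite{Wa76} with a standard norm
estimate in the regular representation (cf.\ \cite{HP93}).

\begin{lem}\label{free}
Let $\acal\subseteq\ogr{\kk}$ be an exact $C^*$-algebra containing
$I$, and let $W\in\ogr{\ee,\kk}$. For $j=1,\ldots,n$, consider
finite sums
\begin{align*}
y_j(x)=\sum_\alpha\phi_{j,\alpha}(x)A_{j,\alpha},\qquad
W_j=\sum_\alpha A_{j,\alpha}W\phi_{j,\alpha}(H_j),
\end{align*}
where $\phi_{j,\alpha}\in C[0,1]$ and $A_{j,\alpha}\in\acal$. If
$\|y_j(x)\|\Le\kappa$ for all $j$ and all $x\in[0,1]$, then
\begin{align}\label{freeineq}
\limsup_{k\to\infty}\bigg|\sum_{j=1}^n\Big(\|W_j\|_{(k)}^2-
\int_0^1\|y_j(x)W\|_{(k)}^2\,dx\Big)\bigg|
\Le2\kappa^2\|W\|^2\sqrt n.
\end{align}
\end{lem}
\begin{proof}
The function $F_j=|y_j\circ\chi|^2-\int_0^1|y_j(x)|^2dx$ belongs
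to $C(\tbb)\otimes\acal$. It has mean zero and norm at most
$\kappa^2$. Put $z=\sum_jF_j(g_j)\in C^*(\fbb)\otimes\acal$, where
$C^*(\fbb)$ is the full group $C^*$-algebra. With
$\eta_k=(I\otimes W)\xi_k$, define positive functionals on
$C^*(\fbb)\otimes\acal$ by
\begin{align*}
\omega_k=\is{(\rho_k\otimes\mathrm{id})(\cdot)\eta_k}{\eta_k}.
\end{align*}
Their norms do not exceed $\|W\|^2$. By \eqref{flip}, the sum in
\eqref{freeineq} equals $\omega_k(z)$. Hence it suffices to
estimate $\omega(z)$ for every weak$^*$ cluster point $\omega$ of
$\{\omega_k\}$.

Let $\lambda$ be the left regular representation of $\fbb$, and
let $\mathrm{tr}$ denote the normalized trace. If $g\ne1$, then
$\mathrm{tr}\,\rho_k(g)=0$ for large $k$. So for $a\in C^*(\fbb)$,
\begin{align*}
\omega_k(a^*a\otimes I)\Le\|W\|^2\,\mathrm{tr}\,\rho_k(a^*a)
\longrightarrow\|W\|^2\|\lambda(a)\delta_1\|^2.
\end{align*}
By the Cauchy--Schwarz inequality, $\omega$ vanishes on
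$(\ker\lambda)\otimes\acal$. Since $\acal$ is exact, this ideal is
the kernel of $\lambda\otimes\mathrm{id}$. Therefore
\begin{align*}
|\omega(z)|\Le\|W\|^2\Big\|\sum_{j=1}^nZ_j\Big\|,\quad
\text{where }Z_j=F_j(\lambda(g_j)).
\end{align*}
Let $P_j$ be the projection in $\ell^2(\fbb)\otimes\kk$
corresponding to the reduced words that begin with $g_j$ or
$g_j^{-1}$. As $F_j$ is a uniform limit of trigonometric
polynomials without constant term, $(I-P_j)Z_j(I-P_j)=0$. Thus
\begin{align*}
\sum_jZ_j=\sum_jP_jZ_j+\sum_j(I-P_j)Z_jP_j.
\end{align*}
The projections $P_j$ are mutually orthogonal, so each sum on the
right has norm at most $\kappa^2\sqrt n$.
\end{proof}

\section{Extensions of $3$-isometries}\label{Sec3}
In this section we prove \eqref{res1}. Put $\ell_j=9^j$ for
$j\in\zbb_+$, and
\begin{align*}
t_0=\tau_0=0,\qquad t_j=\tau_{j-1}+\ell_j,\qquad
\tau_j=t_j+\ell_j,\quad j\in\nbb.
\end{align*}
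Let $\psi(x)=\I\E^{\I\pi x}$ and $U_j=\psi(H_j)$. These operators
are unitary and $\re U_j\Le0$, so
\begin{align}\label{half}
\|(I+U_j)e\|\Le\|(I-U_j)e\|,\quad e\in\ee.
\end{align}
We will construct a sequence of orbits, each parametrized by
$\ee$. The $j$th of them starts at time $t_j$ and has length
$|s-\tau_j|$ at time $s$. Two consecutive orbits then have equal
length at time $t_j$, and we glue them there by means of $U_j$.
The following lemma shows that this is compatible with positivity.

Denote by $\mathcal C$ the space of finitely supported sequences
$a=\{a_j\}_{j=0}^\infty\subseteq\ee$. For $s\Ge0$, let $\mathcal
C_s$ consist of those $a$ for which $a_j=0$ whenever $t_j>s$. We
write $\varepsilon_je$ for the sequence with $e$ in the $j$th
place and zeros elsewhere.

\begin{lem}\label{forms}
There are quadratic forms $Q(s;\cdot)$, $s\Ge0$, on $\mathcal C$
such that{\em :}
\begin{enumerate}
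\item[(i)] $Q(s;a)$ is a polynomial in $s$ of degree at most $2$
for every $a\in\mathcal C$,
\item[(ii)] $Q(s;a)\Ge0$ for $a\in\mathcal C_s$,
\item[(iii)] $Q(s;\varepsilon_je)=(s-\tau_j)^2\|e\|^2$,
\item[(iv)] $|Q(s;\varepsilon_je-\varepsilon_0e)|\Le
C_j(1+s)\|e\|^2$, where $C_j$ depends only on $j$,
\item[(v)] $Q(t_j+q;\varepsilon_{j-1}e+\varepsilon_jU_je)\Le
4q(q+\ell_j)\|e\|^2$ for $q\Ge0$ and $j\in\nbb$.
\end{enumerate}
\end{lem}
\begin{proof}
Given $a\in\mathcal C$, set $\sigma_j=a_0+\ldots+a_j$, $c_0=0$ and
\begin{align}\label{recur}
b_j=c_{j-1}+\ell_j\sigma_{j-1},\qquad
c_j=U_jb_j+\ell_j\sigma_{j-1},\quad j\in\nbb.
\end{align}
For $j\in\zbb_+$ define
\begin{align}\label{Qj}
Q_j(s;a)=\|c_j+(s-\tau_j)\sigma_j\|^2+
2\sum_{i=1}^j(s-t_i)\re\is{(I-U_i)b_i}{\sigma_{i-1}}.
\end{align}
If $j\Ge1$ and $a_j=0$, then
\begin{align*}
c_{j-1}+(s-\tau_{j-1})\sigma_{j-1}&=b_j+(s-t_j)\sigma_{j-1},\\
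c_j+(s-\tau_j)\sigma_j&=U_jb_j+(s-t_j)\sigma_{j-1}.
\end{align*}
Expanding the squared norms gives $Q_j(s;a)=Q_{j-1}(s;a)$. We may
therefore define $Q(s;a)=Q_j(s;a)$, where $j$ is any index such
that $a_i=0$ for all $i>j$. Clearly (i) holds.

For $a=\varepsilon_je$, the vectors $b_i$ and $c_i$ vanish for
$i\Le j$, which gives (iii). For
$a=\varepsilon_je-\varepsilon_0e$ we have $\sigma_j=0$, which
gives (iv). For $a=\varepsilon_{j-1}e+\varepsilon_jU_je$, the
vectors $b_i$ and $c_i$ vanish for $i<j$, while $b_j=\ell_je$ and
$c_j=\ell_j\sigma_j$. Hence
\begin{align*}
Q(t_j+q;a)=q^2\|(I+U_j)e\|^2+2q\ell_j\re\is{(I-U_j)e}{e},
\end{align*}
and (v) follows.

To prove (ii), let $j$ be the largest index with $t_j\Le s$. Put
$v_i=(I-U_i)b_i-c_{i-1}$. Since $\ell_i\sigma_{i-1}=b_i-c_{i-1}$
and $2\re(I-U_i)=|I-U_i|^2$, we have
\begin{align*}
2\ell_i\re\is{(I-U_i)b_i}{\sigma_{i-1}}=\|v_i\|^2-\|c_{i-1}\|^2.
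\end{align*}
So the second term in \eqref{Qj} equals $\alpha^2-\beta^2$, where
$\alpha,\beta\Ge0$ are given by
\begin{align*}
\alpha^2=\sum_{i=1}^j\theta_i\|v_i\|^2,\qquad
\beta^2=\sum_{i=1}^j\theta_i\|c_{i-1}\|^2,\qquad
\theta_i=\frac{s-t_i}{\ell_i}\Ge0.
\end{align*}
By \eqref{recur}, $c_i=(I+U_i)b_i-c_{i-1}$. Hence \eqref{half}
yields $\|c_i\|\Le\|v_i\|+2\|c_{i-1}\|$. As $c_0=0$ and
$\theta_{i+1}\Le\theta_i/9$, Minkowski's inequality shows that
$\beta\Le\frac13(\alpha+2\beta)$. Thus $\beta\Le\alpha$.
\end{proof}

\begin{thm}\label{noext}
For every $r>1$ there is a $3$-isometry $T$ on a separable Hilbert
space $\hh$, with $\|T\|\Le r$, which has the following property.
If $m\in\nbb$, $B\in\ogr{\kk}$ is an $m$-isometry, and $XT=BX$ for
some $X\in\ogr{\hh,\kk}$ which is bounded below, then $C^*(B)$ is
not exact.
\end{thm}
\begin{proof}
Let $\vv$ be the algebraic direct sum of the spaces $\mathcal
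C_s$, $s\in\zbb_+$. Let $S$ act on $\vv$ by the inclusions
$\mathcal C_s\to\mathcal C_{s+1}$, and put
$R(\{v_s\})=\sum_sQ(s;v_s)$. By Lemma~\ref{forms}(i),(ii), we can
apply Lemma~\ref{constr} and obtain a $3$-isometry $T$ on $\hh$.

Suppose that $B$ and $X$ are as in the statement and that $C^*(B)$
is exact. We may assume that $\|Xh\|\Ge\|h\|$ for all $h\in\hh$.
Below, $C$ denotes constants that depend only on $r$, $m$ and
$\|X\|$.

For an integer $s\Ge t_j$, let $E_j(s)\colon\ee\to\hh$ send $e$ to
the class of $\varepsilon_je\in\mathcal C_s$. Then
$TE_j(s)=E_j(s+1)$, and Lemma~\ref{forms}(iii)--(v) gives
\begin{gather}
|s-\tau_j|\,\|e\|\Le\|E_j(s)e\|\Le C(1+|s-\tau_j|)\|e\|,
\label{E1}\\
\lim_{s\to\infty}s^{-1}\|E_j(s)-E_0(s)\|=0,\label{E2}\\
\|E_{j-1}(t_j)+E_j(t_j)U_j\|^2\Le C\ell_j.\label{E3}
\end{gather}

Fix $n\in\nbb$. Let $\acal\subseteq\ogr{\kk^{n+1}}$ be the exact
algebra of all matrices with entries in $C^*(B)$. Identify $\kk$
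with the first summand of $\kk^{n+1}$. For $0\Le j\Le n$ and
integers $s\Ge t_j$, define $P_j(s)\in\acal$ and
$G\in\ogr{\ee,\kk^{n+1}}$ by
\begin{align*}
P_j(s)(h_0,\ldots,h_n)=B^{s-t_j}h_j,\qquad
Ge=(XE_0(t_0)e,\ldots,XE_n(t_n)e).
\end{align*}
Then $P_j(s)G=XE_j(s)$. For an integer $N\Ge t_{n+1}$, consider
the positive invertible element of $\acal$ given by
\begin{align*}
Z=\frac1NI&+\sum_{j=0}^n\frac1{\ell_j}\sum_{i=0}^{m-1}
|P_j(\tau_j+i)|^2\\
&+\frac1{N^2}\sum_{i=1}^m\Big(|P_0(iN)|^2+
\sum_{j=1}^n|P_j(iN)-P_0(iN)|^2\Big).
\end{align*}
By \eqref{E1}, \eqref{E2} and $\sum_j\ell_j^{-1}<2$, we can choose
$N$ so large that $\|G^*ZG\|\Le C$. Put $W=Z^{1/2}G$. Then
$\|W\|\Le C$, with a bound independent of $n$.

We claim that
\begin{align}\label{dom}
|P_j(t)|^2\Le C|t-\tau_j|^2Z,\qquad
t\in\{t_j,t_{j+1}\},\ 0\Le j\Le n.
\end{align}
Indeed, take $h\in\kk^{n+1}$. By \eqref{poly}, there is a
polynomial $p$ of degree less than $m$ such that
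$p(s)=\|P_j(s)h\|^2$ for all integers $s\Ge t_j$. Note that
$|t-\tau_j|\Ge\ell_j\Ge1$. Using Taylor's formula, and then the
equivalence of norms on the polynomials of degree less than $m$,
applied to $p(\tau_j+\cdot)$ and $p(N\,\cdot)$, we get
\begin{align*}
\frac{p(t)}{|t-\tau_j|^2}
&\Le\frac{|p(\tau_j)|+|p'(\tau_j)|}{\ell_j}+\max_{[0,N]}|p''|\\
&\Le\frac C{\ell_j}\sum_{i=0}^{m-1}p(\tau_j+i)+
\frac C{N^2}\sum_{i=1}^mp(iN)\Le C\is{Zh}h.
\end{align*}
This proves \eqref{dom}.

Now apply Lemma~\ref{free} to the functions
\begin{align*}
y_j(x)=\ell_j^{-1}\big(P_{j-1}(t_j)+\psi(x)P_j(t_j)\big)Z^{-1/2},
\quad j=1,\ldots,n.
\end{align*}
By \eqref{dom}, $\|y_j(x)\|\Le C$. The corresponding operators are
\begin{align*}
W_j=\ell_j^{-1}X\big(E_{j-1}(t_j)+E_j(t_j)U_j\big),
\end{align*}
so \eqref{E3} implies that $\sum_j\|W_j\|_{(k)}^2\Le C$. On the
other hand, $\int_0^1\psi(x)dx=-2/\pi$. Hence any two vectors
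$v,v'$ of a Hilbert space satisfy
\begin{align*}
\int_0^1\|v+\psi(x)v'\|^2dx\Ge\Big(1-\frac4{\pi^2}\Big)\|v\|^2
\Ge\frac12\|v\|^2.
\end{align*}
Together with \eqref{E1}, this gives
\begin{align*}
\int_0^1\|y_j(x)W\|_{(k)}^2dx\Ge
\frac1{2\ell_j^2}\|XE_{j-1}(t_j)\|_{(k)}^2\Ge\frac12.
\end{align*}
Thus \eqref{freeineq} yields $\frac n2-C\Le C\sqrt n$, which is
false for large $n$.
\end{proof}

The next corollary applies to every model, in the sense of Agler
\cite{Ag88}, of the family of $m$-isometries of norm at most $r$.
In particular it applies to the boundary of this family.

\begin{cor}\label{wild}
Let $m\Ge3$ and $r>1$. Suppose that $\mathcal M$ is a class of
$m$-isometries such that
\begin{enumerate}
\item[(i)] every $m$-isometry of norm at most $r$ has an extension
in $\mathcal M$,
\item[(ii)] $\pi(B)\in\mathcal M$ for every $B\in\mathcal M$ and
every unital representation $\pi$ of $C^*(B)$.
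\end{enumerate}
Then $\mathcal M$ contains an operator generating a factor of
type~{\em II} and an operator generating a factor of
type~{\em III}.
\end{cor}
\begin{proof}
Let $B\in\mathcal M$ extend the operator of Theorem~\ref{noext}.
The separable algebra $C^*(B)$ is not exact, so it is not of
type~I. By Glimm's theorem \cite{Gl61}, it has factor
representations of types II and III.
\end{proof}

\begin{rem}
Let $V$ be an isometry and let $N$ be an operator such that
$VN=NV$ and $N^n=0$. The map $h\mapsto(h,Nh,\ldots,N^{n-1}h)$ is
bounded below and intertwines $V+N$ with $V\otimes I+I\otimes
N_n$, where $N_n$ is the nilpotent Jordan block of size $n$. The
latter operator is tame, and it is a $(2n-1)$-isometry (see
\cite{BMN13}). So the operator of Theorem~\ref{noext} is not
similar to a restriction of an orthogonal sum of a $2$-isometry
and an operator of the form $V+N$.
\hfill$\diamondsuit$
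\end{rem}

\section{A von Neumann inequality for $3$-isometries}\label{Sec4}
Let $L$ be the backward shift, $Lf=(f-f(0))/z$. For a matrix
polynomial $f=\sum a_nz^n$, $l\in\nbb$ and $\zeta\in\tbb$, set
\begin{align}\label{Dl}
D_lf(\zeta)=\sum_{u=1}^\infty w_l(u)|L^uf(\zeta)|^2
=\sum_{i,j}\min\{i,j\}^l\,\zeta^{j-i}a_i^*a_j.
\end{align}
For scalar $f$, $D_1f$ is the local Dirichlet integral of Richter
and Sundberg \cite{RS91}. Higher order integrals of this kind
appear in \cite{Ry19,GGR}. We will use the seminorm
\begin{align*}
[f]=\max\big\{\|f'\|_\infty,\ \|D_2f\|_\infty^{1/2}\big\}.
\end{align*}
The point of the following factorization lemma is that its bound
depends neither on the degree nor on the size of $f$.

\begin{lem}\label{fact}
Let $N\in\nbb$, and let $f$ be a matrix polynomial of degree at
most $N$ with $[f]\Le1$. Then there is a matrix polynomial $g$ of
the same size and of degree at most $N$ such that $g(0)=0$ and, on
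$\tbb$,
\begin{gather}
D_1f+D_1g=2I,\label{F1}\\
|f'|^2+|g'|^2=D_2f+D_2g\Le4I.\label{F2}
\end{gather}
\end{lem}
\begin{proof}
{\sc Step 1.} {\em Let $g$ satisfy \eqref{F1}, and let $g'(z)$ be
invertible for $|z|\Le1$. Then \eqref{F2} holds and
$\|(g')^{-1}\|_\infty\Le1$. If moreover $f=0$, then $L^2g=0$.}

We have $ij-\min\{i,j\}^2=|i-j|\min\{i,j\}$. So the $n$th Fourier
coefficient of $|f'|^2-D_2f$ is $|n|$ times that of $D_1f$, and
likewise for $g$. Hence \eqref{F1} implies the equality in
\eqref{F2}. Since $D_2\Ge D_1$ and $|f'|^2\Le I$, it follows that
$|g'|^2\Ge I$ on $\tbb$. Thus $\|(g')^{-1}\|_\infty\Le1$, and the
function $\varTheta=f'(g')^{-1}$ is holomorphic and contractive on
the unit disc.

For a matrix power series $\varPsi=\sum\varPsi_jz^j$ and a matrix
polynomial $p$, put $\varPsi^\flat p=\sum_j\varPsi_j^*L^jp$. Then
$(\varPsi\varXi)^\flat=\varXi^\flat\varPsi^\flat$. For $n\Ge1$,
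the coefficient of $z^{n-1}$ in $(f')^\flat L^2f$ is
$\sum_ii\,a_i^*a_{i+n}$, which is the $n$th Fourier coefficient of
$D_1f$. The same holds for $g$. So \eqref{F1} gives $(g')^\flat
L^2g=-(f')^\flat L^2f$, that is,
\begin{align*}
L^2g=-\varTheta^\flat L^2f.
\end{align*}
This proves the last assertion. It also shows that for $v\Ge2$,
$\zeta\in\tbb$ and $x\in\cbb^\nu$, the sequence
$\{-L^{v+u}g(\zeta)x\}_{u\Ge0}$ is the image of
$\{L^{v+u}f(\zeta)x\}_{u\Ge0}$ under the adjoint of multiplication
by $\varTheta$ on $H^2(\cbb^\nu)$. Therefore
\begin{align*}
\sum_{u\Ge v}|L^ug(\zeta)|^2\Le\sum_{u\Ge v}|L^uf(\zeta)|^2,
\quad v\Ge2.
\end{align*}
Sum these inequalities over $v\Ge2$ and note that
$w_2(u)-w_1(u)=2(u-1)$. The result is $D_2g-D_1g\Le D_2f-D_1f\Le
I$. Together with \eqref{F1}, this gives $D_2f+D_2g\Le4I$.

{\sc Step 2.} {\em Existence of $g$.}

Let $\mathcal P$ be the real vector space of $\Mat_\nu$-valued
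polynomials $g$ of degree at most $N$ such that $g(0)=0$ and
$g'(0)$ is Hermitian. Let $\mathcal Q$ be the real vector space of
Hermitian $\Mat_\nu$-valued trigonometric polynomials of degree at
most $N-1$. The map $g\mapsto\re Lg$ is a linear isomorphism of
$\mathcal P$ onto $\mathcal Q$, and $D_1$ maps $\mathcal P$
smoothly into $\mathcal Q$. Let $\varOmega$ be the set of all
$g\in\mathcal P$ such that $g'(0)$ is positive definite, $g'(z)$
is invertible for $|z|\Le1$, $\|g'\|_\infty<3$ and
$\|(g')^{-1}\|_\infty<2$. This set is bounded and open. Consider
the equations
\begin{align}\label{homot}
D_1g=2I-D_1(tf),\quad t\in[0,1].
\end{align}
If $g\in\overline\varOmega$, then $g'(0)\Ge0$ and, by the maximum
principle, $|g'(z)|^2\Ge\frac14I$ for $|z|\Le1$. If such a $g$
solves \eqref{homot}, then Step~1, applied to $tf$, gives
$\|g'\|_\infty\Le2$ and $\|(g')^{-1}\|_\infty\Le1$, so
$g\in\varOmega$. Thus \eqref{homot} has no solution on
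$\partial\varOmega$. Consequently, the Brouwer degree of $D_1$ on
$\varOmega$ at the point $2I-D_1(tf)$ does not depend on $t$.

By Step~1, the only solution in $\varOmega$ for $t=0$ is
$g=\sqrt2\,zI$. The differential of $D_1$ at this point is
$h\mapsto2\sqrt2\re Lh$, which is invertible. So the degree equals
$\pm1$, and \eqref{homot} has a solution in $\varOmega$ for $t=1$.
By Step~1, this solution satisfies \eqref{F2}.
\end{proof}

\begin{thm}\label{vN}
There is an absolute constant $K$ such that for every $3$-isometry
$T$ and every matrix polynomial $f$,
\begin{align*}
\|f(T)-f(0)\otimes I\|\Le K\|T\|^2\,[f].
\end{align*}
\end{thm}
\begin{proof}
We may assume that $\hh\ne\{0\}$, and then $\|T\|\Ge1$ by
\eqref{poly}. Write $T^{*n}T^n=A_0+nA_1+n^2A_2$. Here $A_0=I$,
$2A_1=4T^*T-T^{*2}T^2-3I$ and $2A_2=T^{*2}T^2-2T^*T+I$. In
particular, $\|A_1\|$ and $\|A_2\|$ are at most $4\|T\|^4$. Define
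linear maps $\varPhi_0,\varPhi_1,\varPhi_2$ on matrix
trigonometric polynomials by
\begin{align*}
\varPhi_l(a\zeta^n)=a\otimes A_lT^n,\qquad
\varPhi_l(a\zeta^{-n})=a\otimes T^{*n}A_l,\quad n\in\zbb_+.
\end{align*}
For $i\Le j$ we have $T^{*i}T^j=(A_0+iA_1+i^2A_2)T^{j-i}$. So
\eqref{Dl} gives
\begin{align}\label{hered}
|f(T)|^2=\varPhi_0(|f|^2)+\varPhi_1(D_1f)+\varPhi_2(D_2f).
\end{align}

Since $A_2=\lim_nn^{-2}T^{*n}T^n$, we have $A_2\Ge0$ and
$T^*A_2T=A_2$. Hence $A_2^{1/2}T=VA_2^{1/2}$ for an isometry $V$
on the closure of the range of $A_2$. Passing to a unitary
extension of $V$, we see that
\begin{align}\label{Phi2}
\|\varPhi_2(w)\|\Le\|A_2\|\,\|w\|_\infty
\end{align}
for every matrix trigonometric polynomial $w$.

Fix $\nu,N\in\nbb$. Let $\varLambda$ be the least constant such
that $\|f(T)-f(0)\otimes I\|\Le\varLambda[f]$ for all
$\Mat_\nu$-valued polynomials $f$ of degree at most $N$. It is
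finite, because these polynomials form a finite dimensional space
and $[f]=0$ only for constant $f$. Take such an $f$ with $f(0)=0$.
Clearly $D_2(L^if)\Le D_2f$. The identity
$zf'=\sum_{u\Ge1}z^uL^uf$, applied to $f$ and to $L^if$, gives
\begin{align*}
z^{i+1}(L^if)'=zf'-\sum_{u=1}^iz^uL^uf,\quad i\in\nbb.
\end{align*}
As $\sum_{u\Le i}w_2(u)^{-1}\Le1+\log i$, the Cauchy--Schwarz
inequality shows that $[L^if]\Le\gamma_i[f]$, where
$\gamma_i=1+(1+\log i)^{1/2}$. Next,
\begin{align*}
\varPhi_0(|f|^2)=\sum_{i\Ge1}|a_i|^2\otimes I+
2\re\sum_{i\Ge1}(a_i^*\otimes I)\big((L^if)(T)-a_i\otimes I\big),
\end{align*}
and $\sum_ii^2|a_i|^2\Le[f]^2I$ by Parseval's identity. Another
application of the Cauchy--Schwarz inequality yields
\begin{align}\label{Phi0}
\|\varPhi_0(|f|^2)\|\Le(1+2\gamma\varLambda)[f]^2,\qquad
\gamma:=\Big(\sum_{i\Ge1}\frac{\gamma_i^2}{i^2}\Big)^{1/2}<\infty.
\end{align}

Now assume in addition that $[f]\Le1$, and let $g$ be as in
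Lemma~\ref{fact}. Then $[g]\Le2$. Add the identities \eqref{hered}
for $f$ and $g$. By \eqref{F1}, the two middle terms sum to
$2I\otimes A_1$. Using \eqref{F2}, \eqref{Phi2} and \eqref{Phi0},
we obtain
\begin{align*}
\|f(T)\|^2\Le\big\||f(T)|^2+|g(T)|^2\big\|\Le
5(1+2\gamma\varLambda)+2\|A_1\|+4\|A_2\|.
\end{align*}
Hence $\varLambda^2\Le10\gamma\varLambda+29\|T\|^4$, and so
$\varLambda\Le(10\gamma+6)\|T\|^2$. This bound does not depend on
$\nu$ and $N$.
\end{proof}

\section{Dilations to Jordan blocks and Brownian type shifts}
\label{Sec5}
It follows from \eqref{Mlc} that
\begin{align}\label{powers}
M_{l,c}^ne_0=e_0+c\sum_{u=1}^n\sqrt{w_l(u)}\,e_u,\qquad
M_{l,c}^ne_u=\sqrt{\frac{w_l(u+n)}{w_l(u)}}\,e_{u+n},\quad u\Ge1.
\end{align}
So $M_{l,c}^{*n}M_{l,c}^n$ is diagonal, with entries $1+c^2n^l$
and $w_l(u+n)/w_l(u)$. By \eqref{poly}, $M_{l,c}$ is an
$(l+1)$-isometry and its restriction to $\{e_0\}^\perp$ is an
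$l$-isometry. It belongs to the Toeplitz algebra $\mathcal T$,
which is of type~I.

Let $Y_c$ stand for either $J_c\oplus M_{2,c}$ or $M_{l,c}$. Split
off the span of the vector $e_0$ (of both copies of $e_0$ in the
first case). For every matrix polynomial $f$ and $\zeta\in\tbb$ we
then have
\begin{align*}
f(\zeta Y_c)=\begin{bmatrix}f(\zeta I)&0\\
cF_f(\zeta)&f(\zeta Y')\end{bmatrix},
\end{align*}
where $Y'$ and $F_f$ do not depend on $c$. Put
$\mu(f)=\|F_f\|_\infty$. By \eqref{powers} and
$J_c^ne_0=e_0+nce_1$, we have $\mu(f)=[f]$ in the first case and
$\mu(f)=\|D_lf\|_\infty^{1/2}$ in the second. The parameter $c$
allows us to turn an inequality with a constant into a dilation,
with no similarity involved.

\begin{lem}\label{todil}
Let $T\in\ogr{\hh}$ and $\kappa>0$. Suppose that
\begin{align*}
\|f(A)-f(0)\otimes I\|\Le\kappa\mu(f)
\end{align*}
for all matrix polynomials $f$ and all $A\in\{T,I,Y'\}$. If
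$c\Ge4\kappa$, then there is a unitary operator $U$ such that
$U\otimes Y_c$ is a dilation of $T$.
\end{lem}
\begin{proof}
We first show that if $\re f(\zeta Y_c)\Ge0$ for all
$\zeta\in\tbb$, then $\re f(T)\Ge0$. Integration over $\tbb$ gives
$\re f(0)\Ge0$. Subtract from $f$ the skew-Hermitian part of
$f(0)$, add $\epsilon I$, and multiply on both sides by $(\re
f(0)+\epsilon I)^{-1/2}$. Since $\epsilon>0$ is arbitrary, this
reduces the claim to the case $f(0)=I$. As $\mu$ is rotation
invariant, both diagonal entries of the positive matrix $\re
f(\zeta Y_c)$ have norm at most $1+\kappa\mu(f)$. So does its
off-diagonal entry, whence $\frac c2\mu(f)\Le1+\kappa\mu(f)$. Thus
$\kappa\mu(f)\Le1$, so $\|f(T)-I\|\Le1$ and $\re f(T)\Ge0$.

Let $\acal=\Mat_2\oplus\mathcal T$ in the first case and
$\acal=\mathcal T$ in the second. Put $\boldsymbol Y=\zeta\otimes
Y_c\in C(\tbb)\otimes\acal$. By the above, the map
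\begin{align*}
p(\boldsymbol Y)+q(\boldsymbol Y)^*\longmapsto p(T)+q(T)^*,\quad
p,q\in\cbb[z],
\end{align*}
is well defined, unital and completely positive. By the theorems
of Arveson and Stinespring (see \cite{Ar69}), there is a unital
representation $\pi$ of $C(\tbb)\otimes\acal$ such that
$\pi(\boldsymbol Y)$ is a dilation of $T$.

Decompose $\pi$ according to the ideal $\Mat_2$ of $\acal$, if
present, and the ideal of compact operators in $\mathcal T$. On
the essential subspace of either ideal, $\pi(1\otimes\cdot)$ is a
multiple of the identity representation of $\Mat_2$ or $\mathcal
T$, and the unitary $\pi(\zeta\otimes I)$ commutes with it. On the
remaining subspace, $\pi(1\otimes Y_c)$ is unitary. Hence
$\pi(\boldsymbol Y)$ is unitarily equivalent to
\begin{align*}
U_0\oplus(U_1\otimes J_c)\oplus(U_2\otimes M_{l,c})
\end{align*}
with unitary $U_0,U_1,U_2$. Here $l=2$ in the first case, the
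middle summand is absent in the second case, and any summand may
be trivial. By \eqref{powers}, $U_0\otimes M_{l,c}$ is a dilation
of $U_0$. So we can take $U=U_0\oplus U_1\oplus U_2$.
\end{proof}

\begin{thm}\label{dil3}
There is an absolute constant $K'$ with the following property. If
$T$ is a $3$-isometry on a nonzero Hilbert space and $c\Ge
K'\|T\|^2$, then $T$ dilates to the tame $3$-isometry
$U\otimes(J_c\oplus M_{2,c})$ for some unitary operator $U$.
\end{thm}
\begin{proof}
In this case $Y'$ is a $2$-isometry of norm $\sqrt3$. By
Theorem~\ref{vN}, Lemma~\ref{todil} applies with
$\kappa=3K\|T\|^2$.
\end{proof}

\begin{rem}
Theorem~\ref{vN} is sharp up to the constant, because
\begin{align*}
[f]\Le\sup_{\zeta\in\tbb}
\|f(\zeta(J_1\oplus M_{2,1}))-f(0)\otimes I\|.
\end{align*}
Neither summand in Theorem~\ref{dil3} can be left out, for neither
of the two terms in $[f]$ controls the other. Indeed, for
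$f=\sum_{k=1}^n2^{-k}z^{2^k}$ we have $f'(1)=n$ and
$\|L^uf\|_\infty\Le2/u$, so $\|D_2f\|_\infty=O(n)$. Thus $J_1$
dilates to no $U\otimes M_{2,c}$, since the diagonal blocks of
$f(\zeta M_{2,c})$ remain bounded. For
$f=\sum_{k=1}^nk^{-2+\I}z^k$, summation by parts shows that
$\|f'\|_\infty=O(1)$, while $D_2f(1)$ grows like $\log n$. Thus
$M_{2,1}$ dilates to no $U\otimes J_c$.
\hfill$\diamondsuit$
\end{rem}

If the order may increase by one, a much cruder estimate suffices.

\begin{pro}\label{dilm}
Every $m$-isometry dilates to the tame $(m+1)$-isometry $U\otimes
M_{m,c}$ for some unitary operator $U$ and some $c>0$.
\end{pro}
\begin{proof}
By Lemma~\ref{todil}, it is enough to show that for each
$m$-isometry $A$,
\begin{align}\label{crude}
\|f(A)-f(0)\otimes I\|\Le C\|D_mf\|_\infty^{1/2}.
\end{align}
Here and below $C$ depends only on $A$ and $m$. For $N\in\nbb$ put
\begin{align*}
\|h\|_N^2=\frac1N\sum_{n=0}^\infty\E^{-2n/N}\|A^nh\|^2.
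\end{align*}
By \eqref{poly}, $\|h\|_N^2\Le CN^{m-1}\|h\|^2$. Lagrange
interpolation gives $\|h\|^2\Le C\sum_{i=0}^{m-1}\|A^{n+iN}h\|^2$
for $0\Le n<N$. Averaging over $n$, we get $\|h\|^2\Le
C\|h\|_N^2$. The operator $\E^{-1/N}A$ is a contraction in the norm
$\|\cdot\|_N$. If $g$ is a matrix polynomial of degree at most
$N$, then $\|g(z)\|\Le\E\|g\|_\infty$ for $|z|\Le\E^{1/N}$. So the
classical von Neumann inequality yields
\begin{align}\label{bern}
\|g(A)\|\Le CN^{(m-1)/2}\|g\|_\infty.
\end{align}
Now put $f_N=\frac1N\sum_{u=N}^{2N-1}z^uL^uf$. Then $f_1=f-f(0)$,
$f_N=0$ for large $N$, and $f_N-f_{2N}$ has degree less than $4N$.
Since $w_m(u)\Ge u^{m-1}$, the Cauchy--Schwarz inequality gives
$\|f_N\|_\infty\Le N^{-m/2}\|D_mf\|_\infty^{1/2}$. Applying
\eqref{bern} to $f_N-f_{2N}$ and summing over $N=1,2,4,\ldots$, we
obtain \eqref{crude}.
\end{proof}

\section{Dilations of $m$-isometries for $m\Ge4$}\label{Sec6}
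We now show that for $m\Ge4$ the increase of order in
Proposition~\ref{dilm} cannot be avoided. Fix $m\Ge4$ and put
$d=m-1$. For a polynomial $f=\sum a_nz^n$ with coefficients in
$\ee$, a unitary $V\in\ogr{\ee}$ and $u,l\in\nbb$, set
\begin{align*}
f_u(V)=\sum_{n\Ge u}V^{n-u}a_n,\qquad
\dcal_l(f;V)=\sum_{u=1}^\infty u^{l-1}\|f_u(V)\|^2.
\end{align*}
Let $\beta_l$ be the polynomial of degree $l$ such that
$\beta_l(n)=\sum_{u=1}^nu^{l-1}$. Then
\begin{align}\label{kernel}
\dcal_l(f;V)=\sum_{i,n}\beta_l(\min\{i,n\})\is{V^{n-i}a_n}{a_i}.
\end{align}
Put $v_j(x)=\exp(\I2^{-j-1}(1+x))$ and $V_j=v_j(H_j)$, and define
\begin{align*}
R(f)&=100\,\dcal_d(f;I)+\sum_{j=1}^\infty R_j(f),\\
R_j(f)&=2^j\big(\dcal_{d-1}(f;V_j)+\dcal_{d-1}(f;V_j^*)
-2\dcal_{d-1}(f;I)\big).
\end{align*}
The series converges by \eqref{kernel}, because
$\|V_j^n+V_j^{-n}-2I\|\Le n^24^{-j}$. The same formula shows that
$R(z^nf)$ is a polynomial in $n$ of degree at most $d$. The
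assumption $m\Ge4$ is needed for the positivity of $R$.

\begin{lem}\label{pos}
For every $\ee$-valued polynomial $f$,
\begin{align*}
R(f)\Ge\sum_{j=1}^\infty2^{j-1}\sum_{u\Ge2^j}u^{d-2}
\|f_u(V_j)\|^2.
\end{align*}
\end{lem}
\begin{proof}
Write $s_u=f_u(I)$, $\dcal=\dcal_d(f;I)$ and
$h_n=\sum_{1\Le u<n}u^{d-2}\|s_u\|$. Since $d\Ge3$, we have
\begin{align*}
n^{(1-d)/2}h_n\Le\frac1n\sum_{u=1}^nu^{(d-1)/2}\|s_u\|.
\end{align*}
The inequalities of Hardy and Cauchy--Schwarz therefore give
\begin{align}\label{hardy}
\sum_{n\Ge1}n^{1-d}h_n^2\Le4\dcal,\qquad
\sum_{n\Ge1}h_n\|s_n\|\Le2\dcal.
\end{align}

Fix $j$, and put $\ell=2^j$, $V=V_j$, $p_u=f_u(V)$ and
$q_u=f_u(V^*)$. Then
\begin{align*}
R_j(f)=\ell\sum_{u\Ge1}u^{d-2}\delta_u,\quad\text{where }
\delta_u=\|p_u\|^2+\|q_u\|^2-2\|s_u\|^2.
\end{align*}
Let $u<\ell\Le n<2\ell$. Since $a_v=s_v-s_{v+1}$, summation by
parts gives
\begin{align*}
p_u-s_u=\sum_{u<v<n}(V^{v-u}-V^{v-u-1})s_v-V^{n-u-1}s_n
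+V^{n-u}p_n,
\end{align*}
and similarly for $q_u$, with $V^*$ in place of $V$. The spectrum
of $V$ consists of points $\E^{\I\theta}$ with
$|\theta|\Le1/\ell$, and $|2\cos k\theta-2\cos(k-1)\theta|\Le
2k\theta^2$ for $k\in\nbb$. Adding the two identities, we thus get
\begin{align*}
\|p_u+q_u-2s_u\|\Le\frac2{\ell^2}\sum_{u<v<n}v\|s_v\|+2\|s_n\|
+\|p_n\|+\|q_n\|.
\end{align*}
Summation over the $\ell$ admissible values of $n$ yields
\begin{align*}
\ell\|p_u+q_u-2s_u\|\Le\frac4\ell\sum_{u<v<2\ell}v\|s_v\|+
\sum_{n=\ell}^{2\ell-1}(\|p_n\|+\|q_n\|).
\end{align*}
By convexity, $\delta_u\Ge2\re\is{p_u+q_u-2s_u}{s_u}$. Hence
\begin{align*}
\ell\sum_{u<\ell}u^{d-2}\delta_u\Ge
-\frac8\ell\sum_{v<2\ell}vh_v\|s_v\|
-2\sum_{n=\ell}^{2\ell-1}h_n(\|p_n\|+\|q_n\|).
\end{align*}
For $n<2\ell$ we have $2h_n\|p_n\|\Le\frac\ell2n^{d-2}\|p_n\|^2+
4n^{1-d}h_n^2$, and the same holds for $q_n$. Adding the terms
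with $u\Ge\ell$, we arrive at
\begin{align*}
R_j(f)\Ge{}&\frac\ell2\sum_{u\Ge\ell}u^{d-2}\|p_u\|^2
-2\ell\sum_{u\Ge\ell}u^{d-2}\|s_u\|^2\\
&-\frac8\ell\sum_{v<2\ell}vh_v\|s_v\|
-8\sum_{n=\ell}^{2\ell-1}n^{1-d}h_n^2.
\end{align*}
Now sum over $j$, using \eqref{hardy} and the estimates
$\sum_{2^j\Le u}2^j\Le2u$ and $\sum_{2^{j+1}>v}2^{-j}\Le4/v$. The
three subtracted terms contribute at most $4\dcal$, $64\dcal$ and
$32\dcal$, respectively. Their total is $100\dcal$.
\end{proof}

\begin{thm}\label{nodil}
For every $m\Ge4$ and every $r>1$ there is an $m$-isometry $T$ on
a separable Hilbert space $\hh$, with $\|T\|\Le r$, which has the
following property. If $B\in\ogr{\kk}$ satisfies
$\|B^n\|^2=O(n^{m-1})$ and
\begin{align*}
T^n=X_1B^nX_2,\quad n\in\zbb_+,
\end{align*}
for some $X_1\in\ogr{\kk,\hh}$ and $X_2\in\ogr{\hh,\kk}$, then
$C^*(B)$ is not exact.
\end{thm}
\begin{proof}
By Lemma~\ref{pos}, $R$ is nonnegative. Let $T$ be obtained from
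Lemma~\ref{constr}, applied to $R$ and to multiplication by $z$ on
the $\ee$-valued polynomials. Let $E\colon\ee\to\hh$ send $e$ to
the class of the constant polynomial $e$. It is bounded, because
$R(z^ne)=100\beta_d(n)\|e\|^2$.

Suppose that $B$, $X_1$, $X_2$ are as in the statement and that
$C^*(B)$ is exact. Put $W=X_2E$. Below, $C$ denotes constants that
depend only on $m$, $B$ and $W$. For $j,N\in\nbb$ define
\begin{align*}
y_{j,N}(x)&=(2^jN^{d+1})^{-1/2}\sum_{i=N}^{2N-1}v_j(x)^{-i}B^i,\\
W_{j,N}&=(2^jN^{d+1})^{-1/2}\sum_{i=N}^{2N-1}B^iWV_j^{-i}.
\end{align*}
The arcs $v_j([0,1])$ have length $2^{-j-1}$ and do not overlap.
So Parseval's identity shows that for all $N\in\nbb$ and
$h\in\kk$,
\begin{align}\label{pars}
\sum_{j=1}^\infty\int_0^1\|y_{j,N}(x)h\|^2dx\Le
\frac{4\pi}{N^{d+1}}\sum_{i=N}^{2N-1}\|B^ih\|^2\Le C\|h\|^2.
\end{align}

Now let $N=2^{j+p}$ with $p\in\nbb$. By the triangle inequality,
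\begin{align}\label{supb}
\|y_{j,N}(x)\|^2\Le C2^p,\quad x\in[0,1].
\end{align}
For a unit vector $e\in\ee$, the vector $X_1W_{j,N}e$ is the class
of the polynomial
\begin{align*}
f=(2^jN^{d+1})^{-1/2}\sum_{i=N}^{2N-1}z^iV_j^{-i}e.
\end{align*}
We have $\|f_u(V_j)\|^2=2^{-j}N^{1-d}$ for $u\Le N$. Keeping in
Lemma~\ref{pos} only this $j$ and the indices $N/2<u\Le N$, we get
$\|f\|^2\Ge R(f)\Ge2^{-d}$. Hence
\begin{align}\label{lowb}
\|W_{j,N}\|_{(k)}^2\Ge\delta:=2^{-d}\|X_1\|^{-2}>0,\quad k\in\nbb.
\end{align}

Fix $P,n\in\nbb$. For each $p=1,\ldots,P$, apply Lemma~\ref{free}
to the functions $y_{j,2^{j+p}}$, $j=1,\ldots,n$, and add the
resulting inequalities. Fewer than $n+P$ different values of $N$
occur. So \eqref{pars}, \eqref{supb} and \eqref{lowb} give
\begin{align*}
nP\delta\Le C(n+P)+C2^P\sqrt n.
\end{align*}
Dividing by $n$ and letting $n\to\infty$, we obtain $P\delta\Le C$.
Since $P$ is arbitrary, this is a contradiction.
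\end{proof}

By \eqref{poly}, every $m$-isometry $B$ satisfies the growth
condition of Theorem~\ref{nodil}. Combining Theorems~\ref{noext},
\ref{dil3} and \ref{nodil} and Proposition~\ref{dilm} with the
known extension theorems for $m=1,2$, we obtain the answer for
every order.

\begin{cor}\label{summary}
Let $m\in\nbb$. Then
\begin{enumerate}
\item[(i)] every $m$-isometry has a tame extension which is an
$m'$-isometry for some $m'\in\nbb$ if and only if $m\Le2$,
\item[(ii)] every $m$-isometry has a tame $m$-isometric dilation
if and only if $m\Le3$,
\item[(iii)] every $m$-isometry has a tame $(m+1)$-isometric
dilation.
\end{enumerate}
Moreover, {\em (i)} and {\em (ii)} remain valid if the given
$m$-isometry may first be replaced by a similar operator.
\end{cor}

\begin{rem}
The negative results concern models that cover all $m$-isometries.
They make no claim about an individual cyclic operator, and they
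do not exclude descriptions whose parameters are arbitrary
noncommuting operators.
\hfill$\diamondsuit$
\end{rem}

\end{document}
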